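\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\G{\mathcal G}
\newcommand\RG{\mathcal R(\G)}
\newcommand\C{\mathcal C}
\newcommand\Min{\ensuremath{\mathsf{Min}}}
\newcommand\Max{\ensuremath{\mathsf{Max}}}
\newcommand\Val{\mathsf{Val}}
\newcommand\wt{\mathsf{wt}}
\newcommand\p[1]{\mathsf{#1}}
\newcommand\EXP{\textsf{EXPTIME}}
\renewcommand\paragraph[1]{\smallskip\noindent\textbf{#1.}}

\title{The Limits of Approximation in Weighted Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  In a weighted timed game, one player tries to reach a target of a
  timed automaton at the least possible cost, against an opponent. The
  value of such a game cannot be computed exactly. It can be
  approximated when the game is almost-divergent, and the best known
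  algorithm takes triply-exponential time. We show that exponential
  time suffices, which is optimal, and that exponentially many steps
  of value iteration are enough. We then ask whether almost-divergence
  can be dropped when all weights are non-negative, a question that
  had remained open. Value iteration still converges uniformly on all
  these games. Yet no algorithm approximates their value within any
  additive or multiplicative constant, even with five clocks and
  weights in $\{0,1\}$.
\end{abstract}

\section{Introduction}

A real-time controller has to meet its goal whatever its environment
does, and it should consume few resources in doing so. \emph{Weighted
timed games}~\cite{ABM04,BCFL04} model this task. Two players move in
turn in a timed automaton~\cite{AD94}, in which both waiting and firing
a transition have a price. The controller, called \Min, must reach a
target. The \emph{value} is the least total price that he can guarantee
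against the environment, called \Max.

These games are undecidable~\cite{BBR05,BJM15}, already with two clocks
and non-negative weights~\cite{GOVW}. The value can be computed when
there is a single clock~\cite{MPR22}, or when the game is
\emph{divergent}, meaning that the weights of its cycles stay away
from~$0$~\cite{BCFL04,BMR17}. If cycles of weight exactly $0$ are
allowed too, one gets the \emph{almost-divergent} games, for which only
approximation is possible. Bouyer, Jaziri and Markey~\cite{BJM15}
approximate their value when weights are non-negative. Busatto-Gaston,
Monmege and Reynier~\cite{BMR18} do so for arbitrary integer weights.
They announce a doubly-exponential running time, which their journal
version~\cite{BMR23} revises to triply exponential. They also prove
that value iteration converges on these games, within a number of steps
bounded by a tower of exponentials.

Two results are known beyond this class. Guilmant and
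Ouaknine~\cite{GO24} proved that the value cannot be approximated in
general when weights of both signs are allowed. Vialard and
Ouaknine~\cite{VO26} approximate it in 4-\EXP\ when the duration of
plays is bounded. The case of arbitrary games with non-negative
weights, listed as open in~\cite[Table~1]{BMR23}, is settled by
neither.

Our contribution has two parts. First, we determine the complexity of
approximating almost-divergent games: the problem is solvable in
exponential time, and is \EXP-hard. The bound on value iteration also
drops to a single exponential. The earlier algorithms unfold the game
and refine regions separately in each \emph{kernel} (a part of the game
where all cycles weigh $0$), so that precision requirements compound
along the unfolding. We use the same corner-point
abstraction~\cite{BBL08} and the same simulation between close
plays~\cite{BMR18}, but apply them once, to the whole game. The new
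ingredient is a bound on the error made along a play in terms of the
\emph{weight} of that play, whatever its length
(Section~\ref{sec:close}).

Second, we answer the open question in the negative. As in earlier
reductions~\cite{BBR05,BBM06,BJM15}, \Min\ simulates a counter machine
and \Max\ may challenge him. In those reductions, the penalty for
cheating vanishes as the simulation gets longer. Obtaining a constant
gap raises two difficulties.
\begin{itemize}
\item A small penalty can be amplified by repeating the game and
  refunding each round with a negative weight, as is done
  in~\cite{BMR18} for value $-\infty$. We have no refunds. Instead,
  \Min\ starts with a debt, stored as the distance between two clocks.
  A challenge costs him a tiny amount, but also cancels a tiny part of
  the debt, and cheating changes the \emph{ratio} of the two by a
  constant factor.
\item Such challenges only detect errors of constant relative size, so
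  that \Min\ may cheat moderately at every step. We therefore simulate
  the machine in a way that remains correct when every increment is
  off by a constant factor.
\end{itemize}
We also prove that value iteration converges uniformly on every game
with non-negative weights. What almost-divergence provides in that
setting is thus a computable rate of convergence.

\section{Weighted timed games}\label{sec:prelim}

\paragraph{Clocks, guards and regions}
Let $X$ be a set of $n\geq1$ clocks and $M\geq1$ an integer. As
in~\cite{BMR18}, clocks are bounded: a \emph{valuation} is a point
$\nu\in[0,M]^X$. We write $\nu+d$ for the valuation obtained after a
delay $d\geq0$, and $\nu[Y:=0]$ for the one where the clocks of $Y$ are
reset. A \emph{guard} is a conjunction of constraints $x\bowtie c$,
with ${\bowtie}\in\{<,\leq,=,\geq,>\}$ and $c\in\N$. Every guard
implicitly requires all clocks to be at most~$M$.

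For an integer $N\geq1$, two valuations are in the same
\emph{$1/N$-region} if they satisfy the same constraints
$x\bowtie c/N$ and $x-y\bowtie c/N$, for $c\in\Z$. A \emph{region} is a
$1/1$-region. We use the following standard facts~\cite{AD94}. There
are at most $((MN+1)(n+1))^n$ $1/N$-regions. Each is a relatively open
simplex, of diameter at most $1/N$ for $\|\cdot\|_\infty$, and its
image by a reset is a $1/N$-region. If some valuation of $r$ reaches
$r'$ by a delay $d\geq0$, then every valuation of $r$ reaches $r'$ by
some delay, and $r'$ is called a \emph{time successor} of $r$.

\paragraph{Weighted timed games}
A weighted timed game (WTG) $\G$ has a finite set $L$ of locations,
each owned by \Min\ or \Max, some of which are targets. It has finitely
many transitions $\delta=(\ell,g,Y,\ell')$, none of which leaves a
target. Locations and transitions carry integer weights $\wt$. A
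\emph{configuration} is a pair $(\ell,\nu)$. If $\nu+d$ satisfies $g$,
there is an \emph{edge} from $(\ell,\nu)$ to $(\ell',(\nu+d)[Y:=0])$,
of weight $d\cdot\wt(\ell)+\wt(\delta)$. Every non-target configuration
is assumed to have an outgoing edge, and the owner of its location
chooses the edge to take.

A \emph{play} $\rho$ is a sequence of consecutive edges. When it is
finite, $\wt_\Sigma(\rho)$ is the sum of their weights. Target
configurations have a real \emph{final weight}, given explicitly as a
piecewise linear function with rational coefficients that is continuous
on each region. The standard setting is that of null final weights.

Let $h\in\N\cup\{\infty\}$. At \emph{horizon} $h$, a maximal play that
reaches a target within $h$ steps weighs $\wt_\Sigma(\rho)$ plus its
final weight, and any other maximal play weighs $+\infty$. We let
$\Val^h(c)$ be the infimum, over strategies of \Min, of the supremum,
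over strategies of \Max, of the weight of the resulting play from $c$.
These games are determined (see~\cite{BMR18,BMR23}), so the infimum and
the supremum may be swapped. The \emph{value} is $\Val=\Val^\infty$.

We fix an integer $W\geq1$ bounding the absolute weights of locations
and edges, and an integer $\Lambda\geq1$ bounding the absolute final
weights and their Lipschitz constant on each region. We let $K\geq2$ be
the largest of $M$, $W$, $\Lambda$ and the size of $\G$. With constants
written in binary, $K$ is at most exponential in the size of $\G$.

\paragraph{Region and corner abstractions}
The \emph{states} of the region automaton $\RG$ are the pairs
$(\ell,r)$ with $r$ a region, and we let $R=K^{O(n)}$ be their number.
For each transition $(\ell,g,Y,\ell')$ and each time successor $r'$ of
$r$ that satisfies $g$, $\RG$ has a transition from $(\ell,r)$ to
$(\ell',r'[Y:=0])$. Each play of $\G$ \emph{follows} a path of $\RG$.
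Whether \Min\ can force a target within $h$ steps depends only on the
state, and if he can force it at all, he can do so within $R$ steps.
Therefore
\begin{equation}\label{eq:attr}
  \Val^h(c)<+\infty \ \Longrightarrow\ \Val^h(c)\leq RW+\Lambda,
\end{equation}
and for $h\geq R$ the functions $\Val^h$ and $\Val$ equal $+\infty$ on
the same states.

A \emph{corner} of a $1/N$-region $r$ is a point of its closure whose
coordinates are multiples of $1/N$. There are between $1$ and $n+1$ of
them. The \emph{corner game} $\C_N$ is a finite game. Its vertices are
the triples $(\ell,r,v)$, with $v$ a corner of the $1/N$-region $r$,
and belong to the owner of $\ell$. Consider a transition
$\delta=(\ell,g,Y,\ell')$, a time successor $r'$ of $r$ satisfying $g$,
and $d\geq0$ such that $v+d$ is a corner of $r'$. They give an edge
\[(\ell,r,v)\longrightarrow(\ell',r'[Y:=0],(v+d)[Y:=0])
  \quad\text{of weight } d\cdot\wt(\ell)+\wt(\delta).\]
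If $\ell$ is a target, the final weight of $(\ell,r,v)$ is the limit at
$v$ of the final weight on $r$, rounded down to a multiple of $1/N$.
All weights of $\C_N$ are thus multiples of $1/N$.

We call \emph{position} a configuration of $\G$ or a vertex of $\C_N$.
The positions $(\ell,\nu)$ and $(\ell,r,v)$ are \emph{related} if
$\nu\in r$. Finite plays of $\G$ and $\C_N$ are \emph{close} if they
start in related positions and use, at every step, the same transition
$\delta$ and the same $1/N$-region $r'$. Their positions are then
related at every step. The next lemma gathers standard properties of
corners~\cite{BBL08,BMR18}. It is proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lm:corner}
  Let $\rho$ in $\G$ and $\rho'$ in $\C_N$ be close plays, and let
  $\pi$ be the path of $\RG$ followed by $\rho$.
  \begin{enumerate}
  \item If one of the plays is extended by an edge, the other can be
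    extended so that they remain close.
  \item Corresponding edges have weights at most $2W/N$ apart. Related
    targets have final weights at most $(\Lambda+1)/N$ apart.
  \item The cumulated weights of the plays of $\G$ following $\pi$ form
    an interval, whose closure contains $\wt_\Sigma(\rho')$.
  \end{enumerate}
\end{lemma}

\paragraph{Value iteration}
For finite $h$, the functions $\Val^h$ are non-increasing in $h$ and at
least $\Val$. They satisfy $\Val^{h+1}=\mathcal F(\Val^h)$. Here
$\mathcal F(V)(c)$ is the final weight if $c$ is a target. Otherwise it
is the infimum (for \Min) or the supremum (for \Max) of $w+V(c')$ over
the edges from $c$ to $c'$, where $w$ is the weight of the edge. Each
$\Val^h$ is piecewise linear and computable~\cite{ABM04,BMR23}. For
finite games we rely on the following result, in which final weights
are handled by one more edge towards a fresh target.

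\begin{proposition}[\cite{BGHM17}]\label{prop:finite}
  Consider a finite game with $s$ vertices, whose edge and final
  weights are integers in $[-w,w]$, with $w\geq1$. Its values,
  including the infinite ones, are computable in time polynomial in its
  size and in $w$. The finite ones lie in $[-2sw,2sw]$. If no value is
  $-\infty$, then $\Val^h=\Val$ for all $h\geq P(s,w)$, where $P$ is a
  fixed polynomial.
\end{proposition}

\section{Results}

An \emph{$\varepsilon$-approximation} of a value is a rational number
within $\varepsilon$ of it if the value is finite, and the value itself
otherwise. Throughout, $\varepsilon\in(0,1]$ is rational.

\begin{definition}[\cite{BMR18}]
  A strongly connected component (SCC) of $\RG$ is non-negative if all
  plays following its cycles have cumulated weight in
  $\{0\}\cup[1,+\infty)$. It is non-positive if they all have cumulated
  weight in $(-\infty,-1]\cup\{0\}$. The WTG $\G$ is
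  \emph{almost-divergent} if each SCC is of one of these two kinds.
\end{definition}

The best previous upper bounds for approximating these games are
3-\EXP, and 2-\EXP\ for non-negative weights~\cite[Table~1]{BMR23}.

\begin{theorem}\label{thm:exp}
  Given an almost-divergent WTG and $\varepsilon$, one can compute an
  $\varepsilon$-approximation of the values of all configurations in
  time $K^{O(n^3)}(1/\varepsilon)^{O(n)}$. Conversely, it is \EXP-hard
  to distinguish value $0$ from value $1$ in almost-divergent WTGs.
\end{theorem}

The running time is singly exponential even when $\varepsilon$ is
written in binary. For a fixed number of clocks, it is polynomial in
$K$ and $1/\varepsilon$.

Our second result concerns value iteration. Its first item replaces the
tower of exponentials of~\cite{BMR18}, under the same hypothesis. Its
second item does not assume almost-divergence.

\begin{theorem}\label{thm:vi}
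  \begin{enumerate}
  \item Let $\G$ be almost-divergent, with no configuration of value
    $-\infty$. One can compute
    $h_0\leq K^{O(n^3)}(1/\varepsilon)^{O(n)}$ such that
    $\Val\leq\Val^h\leq\Val+\varepsilon$ for all $h\geq h_0$.
  \item Let $\G$ be any WTG with non-negative weights and null final
    weights. Then $\Val^h$ converges uniformly to $\Val$ on the
    configurations of finite value.
  \end{enumerate}
\end{theorem}

This convergence suggests that Theorem~\ref{thm:exp} could extend, at
some cost, to all games with non-negative weights. Our third result
rules this out.

\begin{theorem}\label{thm:undec}
  Given a two-counter machine and an integer $m\geq2$, one can build a
  WTG with five clocks, $M=1$, location weights in $\{0,1\}$, and null
  transition and final weights, together with a location $\ell_0$, such
  that
  \[\Val(\ell_0,\mathbf 0)\leq 2m\ \text{ if the machine halts,}\qquad
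    \Val(\ell_0,\mathbf 0)=2m^2\ \text{ otherwise.}\]
\end{theorem}

\begin{corollary}
  For WTGs with five clocks and weights in $\{0,1\}$, no algorithm
  approximates the value within a constant additive error, or within a
  constant factor. The rate of convergence in Theorem~\ref{thm:vi}.2
  has no computable bound. For WTGs with non-negative weights and null
  final weights, approximation is Turing-equivalent to the halting
  problem.
\end{corollary}
\begin{proof}
  Halting is undecidable~\cite{Min67}, so the first claim follows by
  taking $m$ large. The second follows because each $\Val^h$ is
  computable. Finally, by Theorem~\ref{thm:vi}.2,
  $\Val(\ell,\mathbf0)<\alpha$ holds if and only if
  $\Val^h(\ell,\mathbf0)<\alpha$ for some $h\in\N$. A halting oracle
  decides this, which allows a binary search between $0$ and
  $RW+\Lambda$.\qed
\end{proof}

\section{Close plays in an almost-divergent WTG}\label{sec:close}

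Two close plays may drift apart by $2W/N$ at each step, and their
length is unbounded. However, a cycle of weight $0$ creates no drift,
while any other cycle shows up in the weight of the play. We set
\[\kappa=2RW/N.\]

\begin{lemma}\label{lm:drift}
  Let $\G$ be almost-divergent, and let $\rho$ in $\G$ and $\rho'$ in
  $\C_N$ be close plays. Assume that all states visited by $\rho$,
  except possibly the last, lie in one SCC. Then, for both choices of
  $\omega\in\{\wt_\Sigma(\rho),\wt_\Sigma(\rho')\}$,
  \[|\wt_\Sigma(\rho)-\wt_\Sigma(\rho')|\leq\kappa\,(|\omega|+3RW).\]
\end{lemma}
\begin{proof}
  Up to negating all weights, the SCC is non-negative. Let $\pi$ be the
  path followed by $\rho$, and consider a factor of $\pi$ that is a
  cycle. By Lemma~\ref{lm:corner}.3, the weights of the plays following
  it form an interval. This interval is either $\{0\}$, in which case
  we call the cycle \emph{null}, or a subset of $[1,+\infty)$. By the
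  same lemma, the corresponding factors of $\rho$ and $\rho'$ both
  weigh $0$ in the first case, and both weigh at least $1$ in the
  second.

  It follows that every factor of $\rho$ or $\rho'$ weighs at least
  $-RW$. Indeed, read the corresponding path by removing alternately
  the longest cycle (possibly empty) that starts at the current point,
  and one transition. These transitions start from distinct states, so
  there are at most $R$ of them.

  Now write $\pi=\pi_0t_1\pi_1\cdots t_j\pi_j$ from left to right,
  where each $t_i$ is a transition and each $\pi_i$ is the longest
  \emph{null} cycle (possibly empty) that starts at that point. The two
  plays can differ in weight only on the $t_i$, so
  \[|\wt_\Sigma(\rho)-\wt_\Sigma(\rho')|\leq 2Wj/N.\]
  Some state is the starting state of $p\geq(j+1)/R$ of the $\pi_i$. If
  $\pi_i$ and $\pi_{i'}$ start in this state and $i<i'$, then
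  $\pi_it_{i+1}\cdots t_{i'}$ is a cycle longer than $\pi_i$, and so it
  is not null. Hence $\pi$ consists of a prefix, $p-1$ consecutive
  cycles that are not null, and a suffix. This gives
  $\omega\geq p-1-2RW$. Therefore $j\leq Rp\leq R(|\omega|+3RW)$.\qed
\end{proof}

\section{Approximation of almost-divergent WTGs}\label{sec:approx}

\paragraph{Comparing the two games}
We now transfer strategies between $\G$ and $\C_N$, one SCC at a time.
The errors made in successive SCCs simply add up. The statement needs a
bound on the values of only one of the two games, and we will use it in
both directions. Let
\[E(N,U)=\frac{\Lambda+1}{N}+R\kappa\,(2U+3RW)
  =\frac{\Lambda+1+2R^2W(2U+3RW)}{N}.\]

\begin{proposition}\label{prop:compare}
  Let $\G$ be almost-divergent, $N\geq4RW$, and let $H$ be either
  $\{\infty\}$ or $\N$. Let $B$ be one of the games $\G$ and $\C_N$,
  and $A$ the other. Assume that, for all $h\in H$, the finite values
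  of $\Val_B^h$ lie in $[-U,U]$. Then, for all $h\in H$ and all related
  positions $a$ of $A$ and $b$ of $B$,
  \[\Val_B^h(b)-E(N,U)\leq\Val_A^h(a)\leq\Val_B^h(b)+E(N,U).\]
  In particular, if one of the two values is infinite, they are equal.
\end{proposition}
\begin{proof}
  Related positions determine a state of $\RG$. Its \emph{rank}
  $k\leq R$ is the number of SCCs reachable from it, including its own,
  that do not consist of a target. We prove the inequalities with error
  $E_k=(\Lambda+1)/N+k\kappa(2U+3RW)$, by induction on $k$ and for all
  $h\in H$ at once. Rank $0$ is the case of targets, given by
  Lemma~\ref{lm:corner}.2. Let $k\geq1$, and let $S$ be the SCC of the
  state. Leaving $S$ decreases the rank. Since $\kappa\leq1/2$, both
  maps $\omega\mapsto\omega\pm\kappa(|\omega|+3RW)$ are increasing.

  For the upper bound, take a real $\alpha>\Val_B^h(b)$, and a strategy
  of \Min\ in $B$ that guarantees at most $\alpha$ at horizon $h$.
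  While playing in $A$, \Min\ uses Lemma~\ref{lm:corner}.1 to maintain
  a close play of $B$ that conforms to this strategy. The two plays
  leave $S$ after a finite number $i\leq h$ of steps, in related
  positions $a'$ and $b'$. Let $\omega$ be the weight cumulated so far
  in $B$, and $f=\Val_B^{h-i}(b')$, where $\infty-i=\infty$. The
  guarantee implies $\omega+f\leq\alpha$.

  From $a'$, \Min\ switches to a near-optimal strategy of $A$ for
  horizon $h-i$. If $f=-\infty$, then $\Val_A^{h-i}(a')=-\infty$ by
  induction, and he makes the total as low as he wishes. Otherwise
  $|f|\leq U$ and $\omega\leq\alpha-f$. By Lemma~\ref{lm:drift}, the
  weight cumulated so far in $A$ is at most
  \[\omega+\kappa(|\omega|+3RW)\leq\alpha-f+\kappa(|\alpha|+U+3RW),\]
  and by induction $\Val_A^{h-i}(a')\leq f+E_{k-1}$. We obtain
  \[\Val_A^h(a)\leq\alpha+\kappa(|\alpha|+U+3RW)+E_{k-1}.\]
  Let $\alpha$ decrease to $\Val_B^h(b)$. If the limit is finite, it is
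  at most $U$ in absolute value, and the error is at most $E_k$. If it
  is $-\infty$, the right-hand side tends to $-\infty$.

  For the lower bound, take a real $\alpha<\Val_B^h(b)$. By determinacy,
  \Max\ has a strategy in $B$ that guarantees at least $\alpha$, and he
  transfers it to $A$ in the same way. A play that does not leave $S$
  within the horizon weighs $+\infty$. Otherwise $\omega+f\geq\alpha$,
  with the same notation as above. If $f=+\infty$, then $a'$ has value
  $+\infty$ by induction. If $f$ is finite, the weight cumulated in $A$
  is at least $\alpha-f-\kappa(|\alpha|+U+3RW)$, and $a'$ has value at
  least $f-E_{k-1}$. Thus
  $\Val_A^h(a)\geq\alpha-\kappa(|\alpha|+U+3RW)-E_{k-1}$, and we let
  $\alpha$ increase to $\Val_B^h(b)$.\qed
\end{proof}

\paragraph{Choosing the granularity}
The game $\C_N$ has at most $s_N=|L|(n+1)((MN+1)(n+1))^n$ vertices.
After multiplication by $N$, its weights are integers of absolute value
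at most $N(W+\Lambda)$. A first use of Proposition~\ref{prop:compare},
at a coarse granularity, bounds the values of $\G$.

\begin{lemma}\label{lm:bound}
  If $\G$ is almost-divergent, one can compute an integer
  $U=K^{O(n^2)}$, with $U\geq RW+\Lambda$, such that all finite values
  of $\G$ lie in $[-U,U]$.
\end{lemma}
\begin{proof}
  Let $N_0=4RW=K^{O(n)}$. By Proposition~\ref{prop:finite}, the finite
  values of $\C_{N_0}$ are bounded in absolute value by
  $U_0=2s_{N_0}(W+\Lambda)=K^{O(n^2)}$. Every configuration is related
  to some vertex. Proposition~\ref{prop:compare}, with $B=\C_{N_0}$ and
  $H=\{\infty\}$, shows that
  $U=U_0+\lceil E(N_0,U_0)\rceil+RW+\Lambda$ is suitable.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:exp}.}
Take $U$ from Lemma~\ref{lm:bound}, and the least $N\geq4RW$ such that
$E(N,U)\leq\varepsilon/2$. Then $N\leq K^{O(n^2)}/\varepsilon$ and
$s_N\leq K^{O(n^3)}(1/\varepsilon)^n$. We build $\C_N$ and solve it by
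Proposition~\ref{prop:finite}, within the announced time. By
Proposition~\ref{prop:compare} with $B=\G$, the value of $(\ell,r,v)$
is an $\varepsilon/2$-approximation of $\Val_\G(\ell,\nu)$ for every
$\nu\in r$.

For hardness, recall that it is \EXP-hard to decide whether \Min\ can
force a target in a timed game with bounded clocks~\cite{JT07,BMR23}.
Give weight $0$ to all locations and transitions of such a game. Insert
a location of \Min\ in the middle of each transition, and use a fresh
clock, reset by all transitions, to force him to proceed without delay.
Finally, add an unguarded transition from each non-target location to a
target, of weight $1$ if the location belongs to \Min\ and $0$
otherwise. All cycles weigh $0$, so the game is almost-divergent. Its
value is $0$ if \Min\ wins the original game, and $1$ otherwise.\qed

\section{Symbolic approximation by value iteration}\label{sec:vi}

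\paragraph{Almost-divergent games}
Proposition~\ref{prop:compare} also holds at finite horizons, so value
iteration converges on $\G$ as fast as it does on $\C_N$.

\smallskip
\noindent\emph{Proof of Theorem~\ref{thm:vi}.1.}
Keep $U$ and $N$ from the previous proof. As no value is $-\infty$,
every finite value of $\Val_\G^h$ is at least $-U$. It is at most $U$
by~\eqref{eq:attr}. Proposition~\ref{prop:compare} therefore applies to
$B=\G$, both with $H=\N$ and with $H=\{\infty\}$. In particular, no
vertex of $\C_N$ has value $-\infty$. Let $h_0=P(s_N,N(W+\Lambda))$.
For $h\geq h_0$ and related positions $c$ and $c'$,
Proposition~\ref{prop:finite} gives
\[\Val_\G^h(c)\leq\Val_{\C_N}^h(c')+\varepsilon/2
  =\Val_{\C_N}(c')+\varepsilon/2\leq\Val_\G(c)+\varepsilon.\]
This proves the claim.\qed

\paragraph{Games with non-negative weights}
For the rest of this section, weights are non-negative and final
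weights are null. Given $\nu$, let $0=p_0<\dots<p_k<1$ list $0$ and the
fractional parts of the clocks. We call
$\lambda(\nu)=(p_1-p_0,\dots,1-p_k)$ the vector of \emph{gaps} of
$\nu$. Its entries are positive, and their number depends only on the
region of $\nu$.

\begin{lemma}\label{lm:stretch}
  Let $\nu,\nu'$ be in the same region, with
  $\lambda(\nu')\leq\beta\lambda(\nu)$ componentwise for some
  $\beta\geq1$. Then $\Val^h(\ell,\nu')\leq\beta\,\Val^h(\ell,\nu)$ for
  all $\ell$ and $h$.
\end{lemma}
\begin{proof}
  Let plays start at date $0$, so that clock $x$ was last reset at date
  $-\nu(x)$. Let $\varphi$ be the increasing bijection of $\R$ that
  maps $j-p_i$ to $j-p'_i$ for all $i$ and all $j\in\Z$, and is affine
  in between. Its slopes are at most $\beta$. Moreover
  $\varphi(0)=0$, $\varphi(-\nu(x))=-\nu'(x)$ and
  $\varphi(s+1)=\varphi(s)+1$.

  The value of a clock is a difference $s-s'$ of two dates. For
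  $c\in\Z$, we have $s-s'\bowtie c$ if and only if
  $\varphi(s)-\varphi(s')\bowtie c$. Moving each transition from its
  date $s$ to $\varphi(s)$ is thus an isomorphism from the game tree of
  $(\ell,\nu)$ to that of $(\ell,\nu')$. It multiplies each delay by at
  most $\beta$. As weights are non-negative, it also multiplies the
  weight of each play by at most $\beta$.\qed
\end{proof}

The compactness argument below is modelled on the continuity of
order-preserving homogeneous maps at the boundary of a polyhedral
cone~\cite{BNS03}.

\smallskip
\noindent\emph{Proof of Theorem~\ref{thm:vi}.2.}
Let $V=\inf_{h\in\N}\Val^h\geq\Val$. We first show that $\Val^h$
converges uniformly to $V$ on each state $(\ell,r)$ of finite value,
omitting $\ell$ from the notation. Otherwise, there are $\eta>0$,
horizons $R\leq h_1<h_2<\cdots$ and valuations $\nu_i\in r$ such that
$\Val^{h_i}(\nu_i)\geq V(\nu_i)+\eta$. By~\eqref{eq:attr} we may
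extract a subsequence such that $\Val^{h_i}(\nu_i)$ tends to a real
$\alpha$ and $\lambda(\nu_i)$ tends to a vector $\lambda^*$.

Fix $\beta>1$. For all large $i$ we have
$\lambda^*<\beta\lambda(\nu_i)$ in every component, including those
where $\lambda^*$ is zero. Fix such an $i$, and any $h\in\N$. For all
large $j$, Lemma~\ref{lm:stretch} gives
\[\Val^{h_j}(\nu_j)\leq\Val^h(\nu_j)\leq\beta\,\Val^h(\nu_i).\]
Hence $\alpha\leq\beta V(\nu_i)\leq\beta(\Val^{h_i}(\nu_i)-\eta)$.
Letting $i\to\infty$ and then $\beta\to1$ yields
$\alpha\leq\alpha-\eta$, a contradiction.

There are finitely many states, and $\mathcal F$ commutes with uniform
limits, so $\mathcal F(V)=V$. Given $\gamma>0$, \Max\ can then play so
that the cumulated weight plus $V$ decreases by at most $\gamma2^{-i}$
at step $i\geq1$. If the play enters a state where $V=+\infty$, he
avoids the targets forever. He thereby guarantees $V-\gamma$, which
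proves $V=\Val$.\qed

\section{Inapproximability with non-negative weights}\label{sec:undec}

We now prove Theorem~\ref{thm:undec}. Fix the machine and $m\geq2$, and
let $\theta=2m^2$. We first express halting by inference rules that
tolerate an inexact successor relation. We then build a game in which
\Min\ must derive the halting of the machine over and over.

\paragraph{Counting with a noisy successor}
We use a unary base predicate $\p Z$, a binary base predicate $\p S$,
and derived predicates of arity at most~$2$. A \emph{program} is a
finite set of rules $A\leftarrow B_1,\dots,B_j$. The head $A$ applies a
derived predicate to distinct variables, and the body uses at most one
further variable, written $w$. A \emph{structure} is a set with an
interpretation of $\p Z$ and $\p S$. The facts \emph{derivable} in it
form the least set that contains the true base facts and is closed
under the rules.

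The \emph{exact} structure is $\N$, where $\p Z$ holds of $0$ and
$\p S$ of the pairs $(u,u+1)$. A structure is \emph{noisy} if its
domain is contained in $\R\cup\{+\infty\}$, $\p Z$ holds only of $0$,
and $\p S(u,v)$ implies that $u$ and $v$ are real with
$1/m\leq v-u\leq m$.

\begin{proposition}\label{prop:program}
  One can build a program with a nullary predicate $\p{Goal}$ such
  that:
  \begin{enumerate}
  \item if the machine halts, then $\p{Goal}$ is derivable in the exact
    structure;
  \item if $\p{Goal}$ is derivable in some noisy structure, then the
    machine halts.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We encode the integer $i$ by a tower of exponentials of height $i$.
  These towers are so far apart that noise cannot confuse them. Let
  \[\varphi(u)=2^{u/m}/m,\qquad\psi(u)=m\,(2m^4)^{mu}.\]
  Choose an integer $C\geq2$ with $2^{C/m}\geq Cm^2(2m^4)^m$, so that
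  $\varphi(Cu)\geq C\psi(u)$ for all $u\geq1$. Then choose an integer
  $e\geq\theta$ with $\varphi(e/m)\geq Cem$. The first group of rules,
  where $1\leq j<e$, is
  \begin{align*}
    \p S_1(x,y)&\leftarrow\p S(x,y) &
    \p S_{j+1}(x,y)&\leftarrow\p S_j(x,w),\ \p S(w,y)\\
    \p{Mul}(x,y)&\leftarrow\p Z(x),\ \p Z(y) &
    \p{Exp}(x,y)&\leftarrow\p Z(x),\ \p S(x,y)\\
    \p{Mul}(x,y)&\leftarrow\p S(w,x),\ \p{Mul}'(w,y) &
    \p{Exp}(x,y)&\leftarrow\p S(w,x),\ \p{Exp}'(w,y)\\
    \p{Mul}'(x,y)&\leftarrow\p{Mul}(x,w),\ \p S_\theta(w,y) &
    \p{Exp}'(x,y)&\leftarrow\p{Exp}(x,w),\ \p{Mul}(w,y)\\
    \p{Start}(x)&\leftarrow\p Z(w),\ \p S_e(w,x) &
    \p{Next}(x,y)&\leftarrow\p{Code}(x),\ \p{Exp}(x,y)\\
    \p{Code}(x)&\leftarrow\p{Start}(x) &
    \p{Code}(x)&\leftarrow\p{Next}(w,x).
  \end{align*}
  The second group has a predicate $\p H_q$ for each state $q$ of the
  machine. If $q$ increments the first counter and goes to $q'$, we add
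  \[\p H_q(x,y)\leftarrow\p{Next}(x,w),\ \p H_{q'}(w,y).\]
  If $q$ goes to $q'$ when the first counter is zero, and otherwise
  decrements it and goes to $q''$, we add
  \[\p H_q(x,y)\leftarrow\p{Start}(x),\ \p H_{q'}(x,y)
    \qquad\text{and}\qquad
    \p H_q(x,y)\leftarrow\p{Next}(w,x),\ \p H_{q''}(w,y).\]
  The second counter is treated symmetrically. For the halting state
  $q$, we add a rule with head $\p H_q(x,y)$ and an empty body. For the
  initial state $q_0$, we add
  $\p{Goal}\leftarrow\p{Start}(w),\p H_{q_0}(w,w)$.

  In the exact structure, $\p{Mul}(u,\theta u)$ and
  $\p{Exp}(u,\theta^u)$ are derivable for all $u$. With $\tau_0=e$ and
  $\tau_{i+1}=\theta^{\tau_i}$, so are $\p{Start}(\tau_0)$ and
  $\p{Next}(\tau_i,\tau_{i+1})$. By induction on the length of the run,
  $\p H_q(\tau_i,\tau_j)$ is derivable whenever the machine halts from
  $(q,i,j)$. This proves the first item.

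  Now fix a noisy structure. Inductions on derivations give the
  following.
  \begin{itemize}
  \item $\p S_j(u,v)$ implies $j/m\leq v-u\leq jm$.
  \item $\p{Mul}(u,v)$ implies $u\in[j/m,jm]$ and
    $v\in[\theta j/m,\theta jm]$ for some $j\in\N$. Hence
    $2u\leq v\leq2m^4u$.
  \item $\p{Exp}(u,v)$ implies $u\in[j/m,jm]$ and
    $v\in[2^j/m,\,m(2m^4)^j]$ for some $j\in\N$. Hence
    $\varphi(u)\leq v\leq\psi(u)$.
  \end{itemize}
  Let $L_0$ be the set of elements satisfying $\p{Start}$, and let
  $L_{i+1}$ be the set of those $v$ such that $\p{Exp}(u,v)$ is
  derivable for some $u\in L_i$. Then $\p{Code}$ holds exactly on
  $\bigcup_iL_i$. Moreover $L_i\subseteq[a_i,b_i]$, where
  \[a_0=e/m,\quad b_0=em,\quad a_{i+1}=\varphi(a_i),\quad
    b_{i+1}=\psi(b_i).\]
  We have $a_1\geq Cb_0$ by the choice of $e$. If $a_{i+1}\geq Cb_i$,
  then $a_{i+2}\geq\varphi(Cb_i)\geq C\psi(b_i)=Cb_{i+1}$. Since the
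  $b_i$ increase, the sets $L_i$ are \emph{pairwise disjoint}.

  Consequently, for $u\in L_i$, the fact $\p{Start}(u)$ implies $i=0$,
  the fact $\p{Next}(u,w)$ implies $w\in L_{i+1}$, and the fact
  $\p{Next}(w,u)$ implies $i\geq1$ and $w\in L_{i-1}$. By induction on
  derivations, if $\p H_q(u,v)$ is derivable with $u\in L_i$ and
  $v\in L_j$, then the machine halts from $(q,i,j)$. This proves the
  second item.\qed
\end{proof}

\paragraph{Clocks as marks on a circle}
The game has clocks $t$ and $z$, and three further clocks called
\emph{registers}. We set $M=1$. Following a classical device
(see~\cite{BBM06}), each non-target location of \Min\ has, for each
clock $c$, a self-loop with guard $c=1$ that resets $c$. The
\emph{mark} of $c$ is the date of its last reset modulo $1$, a point of
the circle $\R/\Z$. Neither delays nor these loops change marks. The
loops let \Min\ wait until any point of the circle. A guard $c=0$ can
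hold only when the current date is at the mark of $c$, and \Min\ can
then make it hold.

Let $[c]\in[0,1)$ be the length of the arc that goes forward from the
mark of $t$ to the mark of $c$. The \emph{debt} is $D=[z]$. We use two
gadgets, whose locations belong to \Min.
\begin{itemize}
\item $\p{pay}(c)$ is a location of weight $0$, left under guard $t=0$,
  followed by a location of weight $1$, left under guard $c=0$.
  Crossing it costs at least $[c]$, and \Min\ can pay exactly $[c]$. We
  write $\p{pay}(c)^j$ for $j$ copies in a row.
\item $\p{advance}(c)$ is a location of weight $0$, left under guard
  $c=0$ while resetting $t$. It replaces $D$ by $(D-[c])\bmod1$. This
  is at least $D-[c]$, with equality if $[c]\leq D$.
\end{itemize}

\paragraph{The game}
All other weights are $0$. Transitions have no guard and no reset
unless we say so. The location $\ell_0$ belongs to \Max. Its only
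transition resets $z$ and leads to a location $\p{Round}$ of \Min, so
that \Max\ chooses the initial debt $D_0\in[0,1)$. In $\p{Round}$,
\Min\ may \emph{settle}, by crossing $\p{pay}(z)^\theta$ towards the
target. He may instead go to $\langle\p{Goal}\rangle$.

There is a location $\langle A\rangle$ for every atom $A$ obtained by
applying a predicate of the program to registers, not necessarily
distinct.
\begin{itemize}
\item If the predicate is derived, $\langle A\rangle$ belongs to \Min.
  For each rule defining this predicate, replace the variables of the
  head by the arguments of $A$, and $w$ by a register that does not
  occur in $A$. A transition resets that register and leads to a
  location of \Max, from which he may go to $\langle B\rangle$ for any
  atom $B$ of the resulting body. If the body is empty, the transition
  leads to the target instead.
\item $\langle\p Z(x)\rangle$ belongs to \Min. It has a transition to
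  the target, with guard $x=0\wedge z=0$.
\item $\langle\p S(x,y)\rangle$ belongs to \Max. He chooses one of two
  tests, both of which lead back to $\p{Round}$:
  \[\text{(I)}\ \ \p{pay}(y)^{2\theta}\text{ then }\p{advance}(x),
    \qquad\qquad
    \text{(II)}\ \ \p{pay}(x)\text{ then }\p{advance}(y).\]
\end{itemize}
There are no deadlocks, since \Min\ always has his loops and the
transitions of \Max\ are unguarded. After $\ell_0$, \Max\ never resets
a clock and only waits at weight $0$, so his delays play no role. The
marks of $t$ and $z$ stay fixed from $\p{Round}$ until the next
$\p{advance}$. During this time, a register $x$ stands for the number
$\log_{2m}(D/[x])$.

\begin{lemma}\label{lm:halts}
  If the machine halts, then $\Val(\ell_0,\mathbf0)\leq2m$.
\end{lemma}
\begin{proof}
  Fix a finite derivation of $\p{Goal}$ in the exact structure, and let
  $\tau$ be the largest integer in it. From $\p{Round}$ with $D>0$,
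  \Min\ follows this derivation. Whenever a rule gives $w$ the value
  $u$, he resets the corresponding register $x$ at the point where
  $[x]=D(2m)^{-u}$. Whatever \Max\ chooses, the play reaches a leaf of
  the derivation.

  If the leaf is a rule with an empty body or a fact $\p Z(0)$, \Min\
  reaches the target at no further cost. Otherwise the play is in some
  $\langle\p S(x,y)\rangle$, and $a=[x]$ and $b=[y]$ satisfy
  $D(2m)^{-\tau}\leq b=a/(2m)$ and $a\leq D$. Test~(I) costs
  $2\theta b=2ma$ and lowers the debt by $a$. Test~(II) costs $a=2mb$
  and lowers it by $b$. In both cases \Min\ pays exactly $2m$ times the
  decrease of the debt, and the debt is multiplied by at most
  $1-(2m)^{-\tau}$.

  Given $\gamma>0$, \Min\ repeats this until $D\leq\gamma/\theta$,
  which takes boundedly many rounds, and then settles. He pays at most
  $2mD_0+\gamma$ in total.\qed
\end{proof}

\begin{lemma}\label{lm:loops}
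  If the machine does not halt, then $\Val(\ell_0,\mathbf0)=\theta$.
\end{lemma}
\begin{proof}
  \Min\ guarantees $\theta$ by settling at once. Conversely, let \Max\
  choose any $D_0<1$. We show that he guarantees $\theta D_0$ by
  maintaining, at each visit of $\p{Round}$, the invariant
  \[(\text{weight cumulated so far})+\theta D\geq\theta D_0.\]
  If $D=0$ at some visit, or if \Min\ settles, the invariant gives the
  claim because weights are non-negative. Assume then that $D>0$ and
  that \Min\ goes to $\langle\p{Goal}\rangle$.

  For $a\in[0,1)$ let $u(a)=\log_{2m}(D/a)$, with $u(0)=+\infty$.
  Consider the structure on these numbers in which $\p Z$ holds of
  $0=u(D)$, and
  \[\p S(u(a),u(b))\quad\Longleftrightarrow\quad 2b<a<\theta b.\]
  It is noisy, since $\log_{2m}2\geq1/m$ and
  $\log_{2m}\theta\leq2\leq m$. By Proposition~\ref{prop:program},
  $\p{Goal}$ is not derivable in it.

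  Reading each register $x$ as $u([x])$, \Max\ keeps the current atom
  underivable. Indeed, whichever rule and value of $w$ \Min\ picks,
  some atom of the body is underivable, as otherwise the head would be
  derivable. In particular, no rule with an empty body is ever
  available. If the play reaches $\langle\p Z(x)\rangle$, the marks of
  $x$ and $z$ differ and \Min\ can never leave. Thus either the play is
  infinite and weighs $+\infty$, or it reaches some
  $\langle\p S(x,y)\rangle$ where $a=[x]$ and $b=[y]$ violate
  $2b<a<\theta b$.

  If $2b\geq a$, \Max\ picks test~(I). It costs at least
  $2\theta b\geq\theta a$ and lowers the debt by at most $a$. Otherwise
  $a\geq\theta b$, and he picks test~(II). It costs at least
  $a\geq\theta b$ and lowers the debt by at most $b$. The invariant
  therefore holds at the next visit of $\p{Round}$, if there is one.
  Letting $D_0$ tend to $1$ concludes.\qed
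\end{proof}

Lemmas~\ref{lm:halts} and~\ref{lm:loops} prove
Theorem~\ref{thm:undec}.

\section{Conclusion}

Almost-divergent weighted timed games can be approximated in
exponential time by solving a single finite game, and this is optimal.
Without almost-divergence, non-negative weights still ensure that value
iteration converges uniformly, but approximating the value becomes as
hard as the halting problem.

Our reduction uses five clocks, whereas the value is computable with
one~\cite{MPR22}. We do not know whether games with non-negative
weights can be approximated with two, three or four clocks. Also,
Theorem~\ref{thm:vi}.1 bounds the number of iterations but not the size
of the piecewise linear functions that they produce. We leave open
whether a symbolic implementation can match the running time of
Theorem~\ref{thm:exp}.

\begin{thebibliography}{99}
\bibitem{ABM04} R.~Alur, M.~Bernadsky, and P.~Madhusudan. Optimal
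  reachability for weighted timed games. In \emph{ICALP}, 2004.
\bibitem{AD94} R.~Alur and D.~L. Dill. A theory of timed automata.
  \emph{Theoretical Computer Science}, 126(2), 1994.
\bibitem{BBM06} P.~Bouyer, T.~Brihaye, and N.~Markey. Improved
  undecidability results on weighted timed automata. \emph{Information
  Processing Letters}, 98(5), 2006.
\bibitem{BBL08} P.~Bouyer, E.~Brinksma, and K.~G. Larsen. Optimal
  infinite scheduling for multi-priced timed automata. \emph{Formal
  Methods in System Design}, 32(1), 2008.
\bibitem{BCFL04} P.~Bouyer, F.~Cassez, E.~Fleury, and K.~G. Larsen.
  Optimal strategies in priced timed game automata. In \emph{FSTTCS},
  2004.
\bibitem{BJM15} P.~Bouyer, S.~Jaziri, and N.~Markey. On the value
  problem in weighted timed games. In \emph{CONCUR}, LIPIcs 42, 2015.
\bibitem{BBR05} T.~Brihaye, V.~Bruy\`ere, and J.-F. Raskin. On optimal
  timed strategies. In \emph{FORMATS}, 2005.
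\bibitem{BGHM17} T.~Brihaye, G.~Geeraerts, A.~Haddad, and B.~Monmege.
  Pseudopolynomial iterative algorithm to solve total-payoff games and
  min-cost reachability games. \emph{Acta Informatica}, 54(1):85--125,
  2017.
\bibitem{BNS03} A.~D. Burbanks, R.~D. Nussbaum, and C.~T. Sparrow.
  Extension of order-preserving maps on a cone. \emph{Proceedings of
  the Royal Society of Edinburgh A}, 133(1), 2003.
\bibitem{BMR17} D.~Busatto-Gaston, B.~Monmege, and P.-A. Reynier.
  Optimal reachability in divergent weighted timed games. In
  \emph{FoSSaCS}, 2017.
\bibitem{BMR18} D.~Busatto-Gaston, B.~Monmege, and P.-A. Reynier.
  Symbolic approximation of weighted timed games. In \emph{FSTTCS},
  2018. arXiv:1812.01062.
\bibitem{BMR23} D.~Busatto-Gaston, B.~Monmege, and P.-A. Reynier.
  Optimal controller synthesis for timed systems. \emph{Logical Methods
  in Computer Science}, 19(1), 2023.
\bibitem{GO24} Q.~Guilmant and J.~Ouaknine. Inapproximability in
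  weighted timed games. In \emph{CONCUR}, LIPIcs 311, 2024.
\bibitem{GOVW} Q.~Guilmant, J.~Ouaknine, I.~Vialard, and A.~Wuttke.
  (Un)decidability of two-clock weighted timed games. arXiv:2507.10550.
\bibitem{JT07} M.~Jurdzi\'nski and A.~Trivedi. Reachability-time games
  on timed automata. In \emph{ICALP}, 2007.
\bibitem{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite
  Machines}. Prentice-Hall, 1967.
\bibitem{MPR22} B.~Monmege, J.~Parreaux, and P.-A. Reynier.
  Decidability of one-clock weighted timed games with arbitrary
  weights. In \emph{CONCUR}, 2022. arXiv:2207.01608.
\bibitem{VO26} I.~Vialard and J.~Ouaknine. Approximating the value of
  time-bounded weighted timed games. arXiv:2610.21487, 2026.
\end{thebibliography}

\appendix
\section{Proofs of Section~\ref{sec:prelim}}\label{app:prelim}

\noindent\emph{Proof of Lemma~\ref{lm:corner}.}
1.~Let the plays end in $(\ell,\nu)$ and $(\ell,r,v)$. An edge of
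$\C_N$ specifies a time successor $r'$ of $r$. Some delay takes $\nu$
to $r'$, which gives the matching edge of $\G$. Conversely, consider an
edge of $\G$ with $\nu+d\in r'$. Then $r'$ satisfies the guard, and
every valuation of $r$ reaches $r'$ by a delay in $[0,M]$. Letting
these valuations tend to $v$ shows that the set of $d'\geq0$ such that
$v+d'$ is in the closure of $r'$ is non-empty. This closure is defined
by non-strict constraints $x\bowtie c/N$ and $x-y\bowtie c/N$. The set
is therefore a closed interval whose endpoints are multiples of $1/N$,
and either endpoint gives a corner of $r'$.

2.~Let $d$ and $d'$ be corresponding delays. We have
$\|\nu-v\|_\infty\leq1/N$ and $\|(\nu+d)-(v+d')\|_\infty\leq1/N$, so
$|d-d'|\leq2/N$, and the weights of the edges differ by at most $2W/N$.
For final weights, the Lipschitz bound contributes $\Lambda/N$ and the
rounding contributes $1/N$.

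3.~A play following $\pi$ is determined by its initial valuation and
its delays. All its valuations are linear in these data, and its
cumulated weight is affine in them. As regions are convex, the
admissible data form a convex set, whose image is an interval. For
$0<\mu\leq1$, combine the data of $\rho$ and $\rho'$ with coefficients
$\mu$ and $1-\mu$. A $1/N$-region is convex and relatively open, so
such a combination of one of its points with one of its corners stays
in it. We thus get a play of $\G$ following $\pi$, whose weight tends
to $\wt_\Sigma(\rho')$ as $\mu\to0$.\qed

\end{document}
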